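\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,longtable}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent\textbf{Proof.} }{\hfill$\Box$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\step}[1]{\par\bigskip\noindent\emph{#1}\par\medskip}

\title{Vertex-Transitive Manifolds with Few Vertices:\\
Constructions without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
The systematic search for vertex-transitive triangulations goes back to
K\"uhnel and Lassmann~\cite{KLa85}, who treated neighborly $3$-manifolds
with cyclic or dihedral symmetry. K\"ohler and Lutz~\cite{KL} extended it to
arbitrary transitive groups and all dimensions. Their main theorem says that
at least $525$ combinatorial manifolds of dimension $2\le d\le 13$ with
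$n\le15$ vertices are vertex-transitive. The proof uses the classification of
transitive groups of small degree, backtracking, homology computations, and a
heuristic for recognizing spheres. It also shows that their list is complete
for $n\le13$. Spreer~\cite{Sp} later classified cyclic $3$-manifolds with up
to $22$ vertices, again by computer.

In this paper we replace the search by one elementary construction.
\textbf{We fall short of the full theorem: our argument gives $246$
manifolds, not $525$}, and it gives completeness only for $n\le d+4$.
For these $246$ examples the proof is independent of~\cite{KL}. It needs no
computer, no list of groups, and no sphere recognition. At least $48$ of the
examples are missing from~\cite{KL}. Combining the two lists therefore
raises the bound from $525$ to $573$; this last statement does rely on the
computations of K\"ohler and Lutz.

The tools are known. Our move is a generalized bistellar flip, of the kind
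used by Joswig and Lutz~\cite{JL}. Flips along group orbits have been used
before, for instance by Gaifullin~\cite{Ga}. The periodic examples start from
K\"uhnel's series~\cite{Ku} and are written with the difference cycles
of~\cite{KLa96}; for related series with a varying number of vertices see
Swartz~\cite{Sw} and Spreer~\cite{Sp}. Isomorphism is decided by P\'alfy's
theorem~\cite{Pa} and a standard Sylow argument (cf.~\cite{Ba}).

\section{The Construction}

All manifolds are connected and without boundary, and are counted up to
combinatorial equivalence. Balls and spheres are PL. We proceed in four steps.

\step{Step 1: Start with a known manifold that has a transitive group.}

Let $\partial C_{2k}(m)$, $k\geq1$, $m\ge2k+3$, be the boundary of the cyclic
$2k$-polytope on $\Z_m$. By Gale's evenness condition, its minimal non-faces
are the $(k+1)$-sets without two consecutive elements. For a sphere $K$, let
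$K^{*s}$ be the join of $s$ copies of $K$. Let $K[r]$ be obtained by replacing
every vertex by $r$ copies, both in the vertex set and in each minimal
non-face. This is the wreath product $\partial\Delta_{r-1}\wr K$ of~\cite{JL}.
It is an iterated one-point suspension, hence a sphere with the same value of
$n-d$ as $K$. Both operations preserve vertex-transitivity.

We also use the infinite complex $K_d$ on $\Z$ that bounds the union of the
simplices $\{i,\dots,i+d+1\}$, $i\in\Z$. A long finite section of $K_d$ is a
stacked sphere with two disjoint facets removed. Thus $K_d$ is a combinatorial
$d$-manifold, and it is simply connected for $d\ge3$.

\step{Step 2 (Insertion): Turn an orbit of non-faces into faces.}

\begin{lem}\label{ins}
Let $G$ act on a combinatorial $d$-manifold $M$. Let $\tau$ be a non-face and
$B$ a ball, disjoint from $\tau$ and without interior vertices, such that
$\partial\tau*B$ is a $d$-dimensional subcomplex of $M$. Assume that the
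stabilizer $G_\tau$ preserves $B$, and that no two of the balls
$g(\partial\tau*B)$, $g\in G/G_\tau$, share a facet. Then replacing every
$g(\partial\tau*B)$ by $g(\tau*\partial B)$ gives a $G$-invariant
combinatorial manifold on the same vertices. It is PL homeomorphic to $M$, and
the link of $\tau$ in it is $\partial B$.
\end{lem}
\begin{pf}
The balls $\partial\tau*B$ and $\tau*\partial B$ have the same boundary
$\partial\tau*\partial B$. The interior faces of the second contain $\tau$, so
they are not in $M$. Hence one replacement gives a simplicial complex of the
same PL type. It leaves the other balls intact, because it removes none of
their facets. The only new face of cardinality $|\tau|$ is $\tau$, so the
other translates of $\tau$ are still non-faces. We can therefore make the
replacements one after another, and faces containing $g\tau$ arise only at the
step belonging to $g$.
\end{pf}

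The deleted faces are the faces of $g(\partial\tau*B)$ that contain an
interior face of $gB$. If $G_\tau$ is trivial, both assumptions hold as soon
as \emph{the facets of $\partial\tau*B$ lie in distinct free orbits}.

\step{Step 3 (Quotients): Make periodic examples finite.}

Let $M$ be a simply connected, translation-invariant manifold on the vertex
set $\Z^j$. Let $\pi$ map $\Z^j$ homomorphically onto a finite group, and
suppose that $\pi$ is injective on the vertices of the star of $0$. Two faces
with the same image can be made to share a vertex by a translation in
$\ker\pi$, and then they coincide. So $\pi(M)=M/\ker\pi$ is a
vertex-transitive combinatorial manifold with universal cover $M$.

\step{Step 4 (Combinatorial Equivalence): Reduce isomorphisms to
multiplications.}

We use P\'alfy's theorem~\cite{Pa} (see also~\cite{Do}): \emph{if
$\gcd(n,\varphi(n))=1$, then two isomorphic translation-invariant complexes
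on $\Z_n$ are isomorphic by a multiplication $x\mapsto mx$.} This covers
$n=11,13,15$. For $n=14$ we denote the vertices by $x^+,x^-$ with $x\in\Z_7$.
Let $\rho$ add $1$ to all vertices, and let $\rho_-$ add $1$ to the vertices
$x^-$ only.

\begin{lem}\label{syl}
Let $M$ and $M'$ be isomorphic complexes that are invariant under $\rho$ and
under $\iota\colon x^\pm\mapsto(\varepsilon x)^\mp$, where $\varepsilon=\pm1$.
Suppose that neither is invariant under $\rho_-$. Then there is an isomorphism
of the form $x^+\mapsto(mx)^+$, $x^-\mapsto(mx+c)^-$. If $\varepsilon=1$,
then $c=0$.
\end{lem}
\begin{pf}
The Sylow $7$-subgroups of $S_{14}$ are abelian, so every $7$-subgroup
containing $\rho$ centralizes $\rho$ and lies in $\langle\rho,\rho_-\rangle$.
Hence $\langle\rho\rangle$ is a Sylow subgroup of both automorphism groups,
and some isomorphism $\phi$ normalizes it. Composing with an element of
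$\langle\rho,\iota\rangle$ gives the stated form. If $\varepsilon=1$, then
$\rho^{-c}\iota\phi\iota\phi^{-1}=\rho_-^{-2c}$ preserves $M'$, so $c=0$.
\end{pf}

\section{Results}

\begin{thm}\label{main}
There are at least $246$ vertex-transitive combinatorial manifolds of
dimension $2\le d\le13$ with $n\le15$ vertices, namely:
\begin{center}\upshape
\begin{tabular}{clr}\toprule
A & joins and wreath products of simplex and cyclic polytope boundaries & 62\\
B & further surfaces & 20\\
C & manifolds with fundamental group $\Z$ and $3\le d\le6$ & 89\\
D & further $5$-spheres with $15$ vertices & 26\\
E & further $7$-spheres with $14$ vertices & 13\\
F & further $6$-spheres with $14$ vertices & 36\\\bottomrule
\end{tabular}
\end{center}
\end{thm}

The proof is given in Section~\ref{types}.

\begin{cor}
Together with the $525$ manifolds of~{\rm\cite{KL}}, these examples give at
least $573$ vertex-transitive combinatorial manifolds with $n\le15$ vertices.
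\end{cor}
\begin{pf}
For $(d,n)=(5,15),(7,14),(6,14)$, the list of~\cite[Table~2]{KL} contains
$23$, $6$, and $3$ spheres. Ours contains $2+26$, $2+13$, and $1+36$, where
the first summands come from family~A. So at least $5+9+34=48$ examples are
added.
\end{pf}

In small codimension, classical theorems show that our list is complete.

\begin{prop}
A vertex-transitive combinatorial $d$-manifold with $d\geq2$ and $n\le d+4$
vertices is the $6$-vertex projective plane, a join
$(\partial\Delta_{r-1})^{*s}$ with $s\le3$, or a sphere
$\partial C_{2k}(2k+3)[r]$. Exactly $30$ of these have $n\le15$.
\end{prop}
\begin{pf}
By Brehm and K\"uhnel~\cite{BK}, a combinatorial $d$-manifold with fewer than
$3\lceil d/2\rceil+3$ vertices is a sphere. This leaves only $d=2$, $n=6$ for
non-spheres, where the projective plane is the unique example. By
Mani~\cite{Ma}, spheres with $n\le d+4$ are polytopal.

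Gale diagrams~\cite[Ch.~6]{Gr} now give the following description. The
vertices fall into $1$, $2$, or $2k+3$ non-empty classes, $k\geq0$. In the
first two cases the classes are the minimal non-faces. In the third case the
classes are ordered cyclically, and the minimal non-faces are the unions of
$k+1$ consecutive classes. Two vertices are in the same class exactly when
they lie in the same minimal non-faces. By transitivity all classes have the
same size $r$, which gives the stated spheres. For $n\le15$ there are $12+5+4$
joins and $5+2+1$ other spheres. They are distinct members of family~A.
\end{pf}

\section{Combinatorial Types}\label{types}

We construct the six families of Theorem~\ref{main} and show that their
members are pairwise inequivalent.

\paragraph{Family A.}
The spheres $(\partial\Delta_{r-1})^{*s}$ have $n=rs$ and $d+1=s(r-1)$. For
$s=1,\dots,7$, the numbers of those with $n\le15$ and $d\ge2$ are
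$12,5,4,2,2,1,1$, in total $27$. The spheres $(\partial C_{2k}(m)[r])^{*s}$
have $n=mrs$ and $d+1=s(2k+(r-1)m)$. For $rs=1,2,3$ the corresponding numbers
are $25,8,2$, in total $35$.

The parameters can be read from the hypergraph of minimal non-faces. For
$\partial C_{2k}(m)$ this hypergraph is connected, since its edges contain
pairs of difference $2$ and pairs of difference $3$. Call two vertices
\emph{twins} if they lie in the same minimal non-faces. The twin classes of
$\partial C_{2k}(m)$ are the cosets of a subgroup of $\Z_m$. This subgroup
preserves $\{0,2,\dots,2k\}$, so it is trivial. Hence, for all $62$ spheres,
$s$ is the number of components and $r$ is the size of a twin class. A
component consists of a single edge exactly in the first case. In the second
case it determines $m$ and $k$.

\paragraph{Family B.}
We take the icosahedron, the $6$-vertex projective plane, and $18$ classical
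tori (cf.~\cite{Al}). For the tori, apply Step~3 to the triangular lattice on
$\Z^2$, in which $0$ has the neighbors $\pm e_1,\pm e_2,\pm(e_1+e_2)$. Map
$e_1,e_2$ to a basis of $\Z_3^2$, or to $(0,1),(1,1)\in\Z_2\times\Z_6$, or to
$1,b\in\Z_n$ with
\[
b=2,\ 7\le n\le15;\qquad b=3,\ 12\le n\le15;\qquad
b=4,\ n=12,15;\qquad b=5,\ n=15.
\]
An isomorphism fixing $0$ lifts to a linear automorphism of the lattice. It is
therefore a group isomorphism that respects the neighbors of $0$. In the
cyclic case these neighbors are $\pm\{1,b,b+1\}$. Their orders separate the
examples, except for $b=2,3$ with $n\ge13$. There, only the set for $b=2$
contains an element together with its double.

\paragraph{Family C.}
We write the translation class of $\{v_0<\dots<v_j\}\subset\Z$ as the word of
its consecutive differences. The facets of $K_d$ are the permutations of the
$d$-letter word $1\cdots12$. Deleting a vertex drops the first letter, drops
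the last letter, or adds two adjacent letters.

Let $M$ be a translation-invariant $d$-manifold on $\Z$, and let $S$ be a
$(d+2)$-set with a non-constant word. Then the sets $S\setminus\{v\}$ have
distinct words. Put $\tau=\{v\in S: S\setminus\{v\}\in M\}$. If $\tau$ is a
non-face and $|\tau|\le d$, Lemma~\ref{ins} applies with $G=\Z$ and the
simplex $B=S\setminus\tau$. The new list of facets is the symmetric difference
of the old list and the list of all $S\setminus\{v\}$.

For example, $K_3$ has the facets $112,121,211$. The set $S=\{0,1,3,4,5\}$,
with word $1211$, has the faces $211,311,131,122,121$. So $\tau=\{0,5\}$,
which is not an edge, and we obtain $112,122,131,311$. Each row of
Table~\ref{per}, other than those for $K_d$, is one such step. For each value
of $n$ listed in a row, $0$ and its neighbors are distinct modulo $n$.
Step~3 thus gives $45+36+7+1=89$ manifolds with fundamental group $\Z$.

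Suppose that two of them are isomorphic. For $n=9,10,12$ the only two rows
with equal $d$ and $n$ are rows 1 and 2 for $(d,n)=(3,12)$, and their numbers
of facets differ. For the other $n$, Step~4 provides an isomorphism that is a
multiplication. Here Lemma~\ref{syl} applies to $\Z_{14}=\Z_7\times\Z_2$,
because a connected complex invariant under $\rho$ and $\rho_-$ contains the
edge $\{0,7\}$. This edge is excluded, since neighbors $\ell$ and $-\ell$ of
$0$ are distinct modulo $14$.

Lift the multiplication to an isomorphism of the universal covers that fixes
$0$. The lift conjugates $x\mapsto x+1$ to a translation, so it is
$x\mapsto\pm x$. But no two rows have the same list of facets, even after all
words of one list are reversed.

\medskip
In the next two families, a \emph{chain} is a sequence of tetrahedra in which
each shares a triangle with its predecessor and has one new vertex. The union
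of a chain is a $3$-ball without interior vertices or edges.

\paragraph{Family D.}
Let $M$ be the join of three pentagons, on $\Z_5\times\Z_3=\Z_{15}$, and let
$G=\Z_{15}$. Denote the edge $\{x,x+1\}$ of a pentagon by $x$, so that facets
are triples $(x,y,z)$. The orbit of a facet is determined by the cyclic word
$(y-x,z-y,x-z)$. There are eight free orbits,
\[
a=014,\ b=041,\ c=023,\ d=032,\ e=113,\ f=221,\ g=334,\ h=442,
\]
and the orbit of $(0,y,z)$ is the entry $(y,z)$ of
\[
\begin{array}{c|ccccc}
 &0&1&2&3&4\\\hline
0&-&a&c&d&b\\
1&a&b&e&f&e\\
2&c&h&d&f&f\\
3&d&g&g&c&e\\
4&b&h&g&h&a
\end{array}
\]
Take $\tau=\{4,1\}$ in the first pentagon. Let $B$ be the join of the vertex
$0$ of that pentagon with a chain of tetrahedra $yz$ in the join of the other
two. A tetrahedron $yz$ contributes the facets $(0,y,z)$ and $(4,y,z)$ to
$\partial\tau*B$. Their orbits are the entries $(y,z)$ and $(y+1,z+1)$. No
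letter repeats within any of the following $26$ chains, so Lemma~\ref{ins}
applies:
\begin{center}
\begin{tabular}{l}
(01), (02), (03), (04), (11), (12), (22);\\
(01,02), (02,03), (03,04), (10,11), (11,12), (14,10), (21,22), (24,20);\\
(02,03,04), (14,10,11), (10,11,12), (21,22,23);\\
(02,01,11), (01,02,42), (02,03,43), (12,11,21), (21,22,12);\\
(20,10,11,12), (01,02,42,43).
\end{tabular}
\end{center}
The resulting spheres are $2$-neighborly but not $3$-neighborly. So they
differ from $M$ and $\partial C_6(15)$, the two members of A with these
parameters.

The only triangles on the vertices of one pentagon are the sets
$\{x-1,x,x+1\}$. Hence a multiplication between two of the spheres is
$(\pm1,\pm1)$. It fixes $\tau$, and the link of $\tau$ determines the
tetrahedra of the chain. It acts on them through the group generated by
$(y,z)\mapsto(z,y)$ and $(y,z)\mapsto(4-y,4-z)$. No two of the listed sets are
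equivalent under this group of order four.

\paragraph{Family E.}
The facets of $\partial C_4(7)$ are $P_a=a+\{\pm2,\pm3\}$ and
$Q_a=a+\{\pm1,\pm2\}$, $a\in\Z_7$. Let $M$ be the join of a copy on the
vertices $x^+$ and a copy on the vertices $x^-$. Let
$G=\langle\rho,\iota\rangle\cong\Z_{14}$, with $\varepsilon=1$. For
$b-a=\pm i\ne0$, the facets $(P_a,P_b)$ form a free orbit $p_i$, and the
facets $(Q_a,Q_b)$ form a free orbit $q_i$. For $b-a=j$, the facets
$(P_a,Q_b)$ and $(Q_b,P_a)$ form a free orbit $r_j$.

Take $\tau=\{0,2,5\}^+$, and let $B$ be the join of the edge $\{1,6\}^+$ with
a chain in the second copy. The facets of $\partial\tau*\{1,6\}^+$ are
$P_3,P_4,Q_0$. So the tetrahedra of the chain contribute these orbits:
\[
\begin{array}{cccccccc}
P_1&P_2&Q_1&Q_2&Q_3&Q_4&Q_5&Q_6\\\hline
p_2p_3r_6&p_1p_2r_5&q_1r_4r_5&q_2r_5r_6&q_3r_6r_0&q_3r_0r_1&q_2r_1r_2&q_1r_2r_3
\end{array}
\]
No orbit repeats within any of the $13$ chains
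\[
\begin{gathered}
P_1,\quad P_2,\quad Q_1,\quad Q_2,\quad Q_3,\quad Q_1Q_4,\quad Q_1Q_5,\\
P_1Q_4,\quad P_1Q_5,\quad P_2Q_5,\quad P_2Q_6,\quad P_1Q_4Q_1,\quad P_1Q_5Q_1.
\end{gathered}
\]
The resulting spheres are $3$-neighborly, unlike $M$. The link of $\tau$
contains some but not all of the vertices $x^-$. So the spheres are not
$4$-neighborly, unlike $\partial C_8(14)$, and they are not invariant under
$\rho_-$.

By Lemma~\ref{syl}, we need only consider multiplications by $m\in\Z_7^*$. The
five-element faces within one copy are the translates of $\{0,\pm1,\pm2\}$,
which forces $m=\pm1$. The link of $\tau$ again determines the tetrahedra of
the chain, and no two of the listed sets are related by negating the indices.

\paragraph{Family F.}
Let $M$ be the boundary of the $7$-dimensional cross-polytope, with non-edges
$\{x^+,x^-\}$. Let $G=\langle\rho,\iota\rangle\cong D_7$, with
$\varepsilon=-1$. We record a facet by the set of those $x$ for which it
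contains $x^+$. Take $\tau=\{0^+,0^-\}$, so that $G_\tau=\langle\iota\rangle$.
The facets of $B$ are recorded by sets $T\subseteq\{1,\dots,6\}$, and $\iota$
acts on them by $T^*=\{1,\dots,6\}\setminus(-T)$.

For an invariant ball $B$, the translates of $\partial\tau*B$ share no facet
if the sets $T$ and $T\cup\{0\}$, $T\in B$, lie in distinct free translation
classes. As $\iota$ exchanges the sizes $j$ and $7-j$, it suffices to check
the sets of size at most three. Their classes are $s$ (singletons), $p_i$
(pairs of difference $\pm i$), $q_i$ (three-term progressions of difference
$\pm i$), $u$ (translates of $013$), and $v$ (translates of $023$). A pair
$T,T^*$ contributes the following classes:
\[
\begin{array}{lll|lll|lll}
T&T^*&&T&T^*&&T&T^*&\\\hline
123&123&q_1     &12&1234&p_1q_1 &34&1256&p_1q_3\\
135&135&q_2     &24&1246&p_2q_2 &1&12345&sp_1\\
124&124&u       &14&1245&p_3q_3 &2&12346&sp_2\\
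125&134&q_3v    &13&1235&p_2u   &3&12356&sp_3\\
235&136&q_2u    &23&1236&p_1v   &4&12456&sp_3\\
25&1346&p_3q_2  &15&1345&p_3v   &&&
\end{array}
\]
Each of our $36$ balls consists of a start and one continuation from the next
table. Every $T$ is to be followed by $T^*$ if $T^*\neq T$.
\begin{center}
\begin{tabular}{llr}\toprule
Start&Continuations&\\\midrule
123&(), (13), (23), (13,3), (13,1), (13,125), (23,3), (23,2),&16\\
&(23,235), (13,23), (13,3,34), (13,3,125), (13,125,25),\\
&(23,2,25), (23,2,235), (13,23,\underline{3})\\\addlinespace
123,13,\underline{135}&(), (23), (15), (3), (1), (125), (3,125), (3,34)&8\\\addlinespace
124&(), (12), (12,24), (12,2), (12,125), (12,24,14),&12\\
&(12,24,125), (12,24,4), (12,2,25), (12,2,125),\\
&(12,125,25), (12,2,125,\underline{25})\\\bottomrule
\end{tabular}
\end{center}
In no case does a class repeat. Moreover, each sequence is a shelling of a
ball. An underlined facet is attached along two ridges, and the two vertices
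opposite these ridges span a new edge; the same holds for its partner. Every
other facet after the first is attached along one ridge and has a new vertex.
It follows that interior faces of $B$ have at least four vertices. Interior
tetrahedra arise only from the underlined entries and form at most one
$\iota$-orbit. So Lemma~\ref{ins} gives $36$ spheres, each obtained by
deleting at most one $G$-orbit of tetrahedra. They are $2$-neighborly,
unlike $M$.

To separate them, let $\mu_c$ be the matching formed by the pairs
$\{x^+,(x+c)^-\}$. No face contains two pairs of $\mu_0$. For $c\ne0$, the
sets $\{0^+,c^-,t^+,(t+c)^-\}$ with $t=2c$ and $t=3c$ are faces of $M$ in
different orbits, so at least one of them survives. Thus $\mu_0$ is
distinguished among the $\mu_c$. Consequently $\rho_-$ is not an automorphism,
and $c=0$ in Lemma~\ref{syl}.

It remains to consider a multiplication by $m\in\Z_7^*$. It fixes $\tau$, so
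it maps $\partial B$ to the boundary of the other ball $B'$. It then maps $B$
to $B'$, because each ball is the smaller of the two regions with its boundary
in the $64$-facet sphere on $\{1,\dots,6\}^\pm$. The facets with $T=T^*$ in
the three blocks are $\{123\}$, $\{123,135\}$, and $\{124\}$. These sets are
inequivalent under multiplication, and the first two have trivial stabilizer.
The stabilizer of the third is $\{1,2,4\}$, which permutes $12,24,14$
cyclically. Two balls of the third block, () and (12,24,14), are invariant
under this group. Each of the others contains $12$ but not $14$, and loses this
property under $m=2$ and $m=4$. Hence $B=B'$.

\medskip
Family C is separated from the others by its fundamental group. The only
surfaces in A are the tetrahedron and the octahedron, which do not occur in B.
Families D, E, and F have different dimensions and were compared with A above.
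This gives $62+20+89+26+13+36=246$ manifolds and proves
Theorem~\ref{main}.\hfill$\Box$

\section{Tables of Manifolds}

Each row names the earlier row of the same dimension to which the insertion is
applied, the words of $S$ and $\tau$, the resulting facets, and the values of
$n$ used. The entries were computed by hand. For $(d,n)=(3,11)$, $(3,13)$, and
$(4,13)$ the table gives $3$, $9$, and $5$ manifolds, which equal the total
numbers of non-spheres found in~\cite{KL}.

{\small
\begin{longtable}{rrrllll}
\caption{The manifolds of family C.}\label{per}\\\toprule
$d$&No.&From&$S$&$\tau$&Facets&$n$\\\midrule\endfirsthead
\toprule $d$&No.&From&$S$&$\tau$&Facets&$n$\\\midrule\endhead
\bottomrule\endfoot
3&1&&&&112 121 211&9--15\\
&2&1&1211&5&112 122 131 311&11--15\\
&3&2&1122&6&114 131 132 222 311&13--15\\
&4&2&1311&6&112 122 132 141 411&13--15\\
&5&2&3112&7&122 131 313 322 412&13, 15\\
&6&3&1311&51&114 141 222 411&13--15\\
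&7&6&4114&(10)&141 222 415 424 514&13\\
&8&6&1411&7&114 142 151 222 511&15\\
&9&8&1122&3&112 122 132 142 151 511&15\\
&10&8&1222&3&114 122 124 151 322 511&15\\
&11&4&4112&8&122 132 141 413 422 512&15\\
&12&5&4122&9&131 313 322 414 432 522&15\\
&13&5&1222&6&124 131 142 222 313 412&15\\
&14&5&1312&6&122 133 142 312 313 322&15\\
&15&14&1222&24&124 133 222 312 313&15\\
&16&15&3133&(10)&124 222 312 316 343 433&15\\
&17&15&3124&(10)&133 222 313 316 334 424&15\\
&18&17&3133&73&222 334 343 424 433&15\\
&19&15&1213&21&121 213 222 312&11, 13--15\\
&20&19&2121&5&212 222 231 312 321&13--15\\
&21&20&3212&8&222 231 312 323 332 512&15\\
&22&20&2312&8&212 222 233 242 321 512&15\\
&23&22&3212&35&222 233 242 323 332&15\\\midrule
4&1&&&&1112 1121 1211 2111&11--15\\
&2&1&12111&6&1112 1121 1212 1221 1311 3111&13--15\\
&3&1&11211&6&1112 1122 1131 1311 2111 2211&13--15\\
&4&2&11121&24&1113 1131 1212 1311 2121 3111&13--15\\
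&5&2&11212&7&1112 1123 1132 1221 1311 1312 2212 3111&15\\
&6&2&13111&7&1112 1121 1212 1221 1312 1321 1411 4111&15\\
&7&2&31112&8&1121 1212 1221 1311 3113 3122 3212 4112&15\\
&8&5&13111&61&1112 1123 1132 1221 1321 1411 2212 4111&15\\
&9&3&11122&7&1114 1131 1132 1222 1311 2111 2122 2211&15\\
&10&3&21112&7&1122 1131 1311 2113 2122 2211 2212 3112&15\\
&11&3&11311&7&1112 1122 1132 1141 1411 2111 2211 2311&15\\
&12&11&22111&43&1112 1122 1132 1141 1411 2212 2221 4111&15\\
&13&12&11122&34&1114 1141 1222 1411 2122 2212 2221 4111&15\\
&14&4&13111&7&1113 1131 1212 1312 1321 1411 2121 4111&15\\
&15&4&12121&7&1113 1131 1213 1231 1311 1321 3111 3121&15\\
&16&4&11311&7&1113 1132 1141 1212 1411 2121 2311 3111&15\\
&17&4&21212&8&1113 1131 1311 2123 2132 2312 3111 3212&15\\
&18&14&12121&34&1113 1131 1213 1231 1312 1411 3121 4111&15\\
&19&18&11131&25&1114 1141 1213 1312 1411 2131 3121 4111&15\\
&20&10&11211&121&1121 1211 2113 2122 2212 3112&13, 15\\
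&21&20&22122&9&1121 1211 2113 2214 2232 2322 3112 4122&15\\
&22&20&12112&6&1121 1213 1222 1312 2112 2113 2122 2212&15\\
&23&20&21211&6&1121 2113 2121 2131 2212 2311 3112 3211&15\\
&24&22&21121&61&1213 1222 1312 2122 2131 2212 2221 3121&15\\
&25&22&11212&15&1123 1132 1212 1213 1222 2112 2113 2122&15\\\midrule
5&1&&&&11112 11121 11211 12111 21111&13--15\\
&2&1&121111&7&11112 11121 11211 12112 12121&15\\*
&&&&&12211 13111 31111\\
&3&1&112111&7&11112 11121 11212 11221 11311&15\\*
&&&&&13111 21111 22111\\
&4&2&111211&25&11112 11122 11131 11311 12112&15\\*
&&&&&12121 13111 21211 31111\\
&5&2&111121&25&11113 11131 11211 11221 12112&15\\*
&&&&&12211 13111 21121 31111\\\midrule
6&1&&&&the six permutations of 111112&15\\
\end{longtable}}

\end{document}
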